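\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title[Representation of nonlinear evaluations]{A Short Proof of Peng's
Representation Theorem for Dynamically Consistent Nonlinear Evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which rules for pricing contingent claims through time come from a backward
stochastic differential equation (BSDE)? Write $\cE_{s,t}[X]$ for the price at
time $s$ of a claim $X$ paid at time $t$, in a Brownian filtration. Peng proved
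that if these prices are consistent in time, vanish at $X=0$ and satisfy
$\cE_{s,t}[X]-\cE_{s,t}[X']\leq\cE^{g_\mu}_{s,t}[X-X']$ with
$g_\mu=\mu(|y|+|z|)$, then they solve a BSDE with a $\mu$--Lipschitz generator
$g$.

We give a short proof of this theorem in its full generality. An interpolation
between the solutions of the BSDEs with generators $g_\mu$ and $-g_\mu$ shows
that price processes are It\^o processes, and that their drifts obey a Lipschitz
inequality. McShane's extension formula, applied to countably many of these
drifts, then gives $g$. The only result on BSDEs that we quote is existence and
uniqueness for Lipschitz generators. No Doob--Meyer decomposition, nonlinear
optional stopping theorem or comparison theorem is needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction\label{s1}}

Consider an agent who observes a Brownian motion, and let $\cF_t$ be what he has
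seen by time $t$. A claim with maturity $t$ is a random variable
$X\in L^2(\cF_t)$. At any earlier time $s$ the agent assigns it a value
$\cE_{s,t}[X]\in L^2(\cF_s)$. In \cite[Peng, 2005]{Peng2005} such a system of
operators is called an $\cF_t$--consistent evaluation when it obeys four axioms,
written out in Definition \ref{d-eval} below:

\smallskip

\noindent (A1) a larger claim has a larger value;

\noindent (A2) at maturity, a claim is worth its payoff;

\noindent (A3) a claim may be replaced by its value at an intermediate date;

\noindent (A4) on an event known to have occurred, only the payoff on that event
matters.

\smallskip

The basic examples come from backward stochastic differential equations (BSDEs),
solved for Lipschitz generators in \cite[Pardoux and Peng, 1990]{PP}. The
solution at time $s$ of the BSDE with generator $g$ and terminal value $X$ at
time $t$ is denoted by $\cE^g_{s,t}[X]$ and called a $g$--evaluation. For its use
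in pricing, see \cite[El Karoui et al., 1997]{EPQ}.

Is every sufficiently regular evaluation of this form? For translation invariant
nonlinear expectations, a positive answer was given in
\cite[Coquet et al., 2002]{CHMP}. The general answer was announced in
\cite[Peng, 2004]{Peng2004} and proved in \cite[Theorem 3.1]{Peng2005}: an
evaluation with $\cE_{s,t}[0]=0$ whose increments are dominated by
$\cE^{g_\mu}$, where $g_\mu=\mu(|y|+|z|)$, is a $g$--evaluation.

Peng's proof first develops a martingale theory for the abstract operator $\cE$.
It constructs evaluations $\cE[\cdot;K]$ with dividends and their RCLL versions,
extends them to stopping times, proves an optional stopping theorem and solves
BSDEs under $\cE$. Penalization and the monotonic limit theorem of
\cite[Peng, 1999]{Peng1999} then give a Doob--Meyer decomposition for
$\cE$--supermartingales. This is applied to test processes started from each
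point $(t,y,z)$, and $g$ is obtained as a limit of the resulting drifts.

The other proofs known to us that cover this theorem, those of
\cite[Peng, 2012]{Peng2012} and \cite[Zheng and Li, 2015]{ZL}, also pass through
a decomposition of $\cE$--supermartingales. The latter allows generators that are
only uniformly continuous in $z$. Such a decomposition is likewise used for
nonlinear expectations in general filtrations \cite[Cohen, 2012]{Cohen} and with
quadratic growth \cite[Hu et al., 2008]{HMPY}. Representations under an
independent increments condition are studied in \cite[Zheng, 2024]{Zheng}. The
recent characterization of Lipschitz BSDEs by acceptance sets in
\cite[Ferrari et al., 2026]{FLRZ} uses Peng's theorem as an input.

The purpose of this paper is to prove the theorem without that martingale theory.
We use two observations.

The first is that any value between $\cE^{-g_\mu}_{r,s}[\xi]$ and
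$\cE^{g_\mu}_{r,s}[\xi]$ can be joined to $\xi$ by an It\^o process
$dY=-b\,du+Z\,dB$ with $|b|\leq g_\mu(Y,Z)$. It suffices to stay constant until
one of the two BSDE solutions is met, and then to follow that solution. Doing this
on finer and finer partitions, we find that all processes $\cE_{\cdot,t}[X]$ are
It\^o processes, and that any two of them satisfy
\begin{equation}
|b-b'|\leq\mu(|Y-Y'|+|Z-Z'|).  \label{e-intro}
\end{equation}

The second is that (\ref{e-intro}) already produces the generator. For a
countable family of such processes and almost every fixed $(\omega,s)$, it says
that $b$ is a Lipschitz function of $(Y,Z)$ on a countable subset of
$\R\times\R^d$. We extend this function to the whole space. If the family is
dense, the extension is the required $g$. We never need a price process through a
prescribed point $(y,z)$, and this is why dividends and
$\cE$--supermartingales do not appear.

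Several ingredients are borrowed. The It\^o form and inequality (\ref{e-intro})
are intermediate results of \cite[Proposition 6.6 and Corollary 6.7]{Peng2005},
with a precursor in \cite{CHMP}. There they are deduced from the
$g$--supermartingale decomposition of \cite{Peng1999}; here they are proved
directly. The extension formula is that of \cite[McShane, 1934]{McShane}. A
similar countable infimum serves in \cite[Lepeltier and San Mart\'in, 1997]{LSM}
to approximate a given generator. Passing from partitions to a weak limit is the
scheme of the proof of the classical Doob--Meyer theorem in
\cite[Rao, 1969]{Rao}, and pasting two processes at a meeting time is familiar
from coupling arguments. To our knowledge, neither the interpolation above nor
this construction of $g$ has been used for the representation problem.

We fix the notation in Section \ref{s2} and state the theorem in Section
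\ref{s3}. Its proof consists of Sections \ref{s4} and \ref{s5}, one for each
observation. Section \ref{s6} proves two complements: the uniqueness of $g$, and a
representation when $\cE_{s,t}[0]$ need not vanish.

\section{Setting and $\cE^g$--evaluations\label{s2}}

\subsection{Consistent evaluations}

Fix $T>0$. Let $B$ be a $d$--dimensional Brownian motion on a complete
probability space $(\Omega,\cF,P)$, and let $(\cF_t)$ be its natural filtration,
augmented by the null sets. For $0\leq r\leq s\leq T$ we use the following spaces.

\begin{itemize}
\item $L^2(\cF_s)$: the real, square integrable, $\cF_s$--measurable random
variables;

\item $L^2_{\cF}(r,s;\R^m)$: the $\R^m$--valued predictable processes $\phi$ with
$\|\phi\|^2:=E\int_r^s|\phi_u|^2du<\infty$ (we omit $\R^m$ when $m=1$);

\item $S^2_{\cF}(r,s)$: the real continuous adapted processes $Y$ with
$E[\sup_{r\leq u\leq s}|Y_u|^2]<\infty$.
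\end{itemize}

Relations between random variables hold almost surely. For processes, ``a.e.''
refers to $du\times dP$. The Hilbert space $L^2_{\cF}(0,T;\R^m)$ is separable,
because $\cF_T$ is countably generated up to null sets.

\begin{definition}
\label{d-eval}Operators $\cE_{s,t}[\cdot]:L^2(\cF_t)\rightarrow L^2(\cF_s)$,
$0\leq s\leq t\leq T$, form an $\cF_t$--\emph{consistent evaluation} if,
whenever $r\leq s\leq t$ and $X,X'\in L^2(\cF_t)$,

\noindent\textbf{(A1)} $X\geq X'$ implies $\cE_{s,t}[X]\geq\cE_{s,t}[X']$;

\noindent\textbf{(A2)} $\cE_{t,t}[X]=X$;

\noindent\textbf{(A3)} $\cE_{r,s}[\cE_{s,t}[X]]=\cE_{r,t}[X]$;

\noindent\textbf{(A4)} $1_A\cE_{s,t}[X]=1_A\cE_{s,t}[1_AX]$ for all $A\in\cF_s$.
\end{definition}

We shall also use the normalization

\smallskip

\noindent\textbf{(A4$_0$)} $\cE_{s,t}[0]=0$ for all $0\leq s\leq t\leq T$.

\subsection{Evaluations given by a BSDE}

Fix $\mu>0$ and put
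\[
g_\mu(y,z):=\mu|y|+\mu|z|,\qquad (y,z)\in\R\times\R^d.
\]
This is a norm on $\R\times\R^d$. We consider functions
$g:\Omega\times[0,T]\times\R\times\R^d\rightarrow\R$ such that, for all
$y,y',z,z'$,
\begin{equation}
\left\{
\begin{array}{rl}
\hbox{(i)} & g(\cdot,y,z)\in L^2_{\cF}(0,T);\\[2pt]
\hbox{(ii)} & |g(s,y,z)-g(s,y',z')|\leq g_\mu(y-y',z-z').
\end{array}
\right.  \label{h-g}
\end{equation}
Beyond It\^o calculus and elementary facts on Hilbert spaces, the proof of the
main theorem uses only the following result.

\begin{theorem}[\cite{PP}; see also \cite{EPQ}]
\label{t-PP}Let $g$ satisfy (\ref{h-g}), and let $t\in[0,T]$ and
$X\in L^2(\cF_t)$. Exactly one pair
$(Y,Z)\in S^2_{\cF}(0,t)\times L^2_{\cF}(0,t;\R^d)$ satisfies
\begin{equation}
Y_s=X+\int_s^tg(u,Y_u,Z_u)du-\int_s^tZ_udB_u,\qquad s\in[0,t].  \label{e-bsde}
\end{equation}
\end{theorem}

\begin{definition}
With $Y$ as in (\ref{e-bsde}), we set $\cE^g_{s,t}[X]:=Y_s$.
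\end{definition}

Both $g_\mu$ and $-g_\mu$ satisfy (\ref{h-g}). Changing signs in (\ref{e-bsde})
gives
\begin{equation}
\cE^{-g_\mu}_{s,t}[X]=-\cE^{g_\mu}_{s,t}[-X].  \label{e-sign}
\end{equation}

\section{Main result: a dominated evaluation is a $g$--evaluation\label{s3}}

The domination assumption is

\smallskip

\noindent\textbf{(A5)}
$\cE_{s,t}[X]-\cE_{s,t}[X']\leq\cE^{g_\mu}_{s,t}[X-X']$ for all
$0\leq s\leq t\leq T$ and $X,X'\in L^2(\cF_t)$.

\smallskip

\noindent Exchanging $X$ and $X'$ and using (\ref{e-sign}), we can write it as
\begin{equation}
\cE^{-g_\mu}_{s,t}[X-X']\leq\cE_{s,t}[X]-\cE_{s,t}[X']
\leq\cE^{g_\mu}_{s,t}[X-X'].  \label{e-A5}
\end{equation}

\begin{theorem}[Peng]
\label{t-main}Suppose that the operators
$\cE_{s,t}[\cdot]:L^2(\cF_t)\rightarrow L^2(\cF_s)$, $0\leq s\leq t\leq T$,
satisfy (A2), (A3), (A4$_0$), and (A5) for some $\mu>0$. Then there is a function
$g$ satisfying (\ref{h-g}) with the same $\mu$, and with $g(s,0,0)\equiv0$, for
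which
\[
\cE_{s,t}[X]=\cE^g_{s,t}[X],\qquad 0\leq s\leq t\leq T,\quad X\in L^2(\cF_t).
\]
\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{Peng2005} is this statement with (A1) and (A4) among the
hypotheses. Our proof does not use them.
\end{remark}

The next two statements complete the theorem and play no part in its proof. The
first is well known; we include it to keep the paper self-contained.

\begin{proposition}
\label{p-unique}If $g$ and $g'$ satisfy (\ref{h-g}) and $\cE^g=\cE^{g'}$, then
$g(s,\cdot,\cdot)=g'(s,\cdot,\cdot)$ a.e. In particular, the function $g$ of
Theorem \ref{t-main} is unique.
\end{proposition}

\begin{corollary}
\label{c-shift}Assume only (A2), (A3) and (A5), and put $N_s:=\cE_{s,T}[0]$. Then
there is a function $g$ satisfying (\ref{h-g}), with $g(s,0,0)\equiv0$, for which
\[
\cE_{s,t}[X]=N_s+\cE^g_{s,t}[X-N_t],\qquad 0\leq s\leq t\leq T,\quad
X\in L^2(\cF_t).
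\]
\end{corollary}

\section{Processes between $\cE^{-g_\mu}[\cdot]$ and
$\cE^{g_\mu}[\cdot]$\label{s4}}

\begin{definition}
An \emph{It\^o triple} on $[r,s]$ is an element $(Y,Z,b)$ of
$S^2_{\cF}(r,s)\times L^2_{\cF}(r,s;\R^d)\times L^2_{\cF}(r,s)$ such that
\[
dY_u=-b_udu+Z_udB_u,\qquad u\in[r,s].
\]
It is \emph{dominated} if $|b|\leq g_\mu(Y,Z)$ a.e.
\end{definition}

In an It\^o triple, $Y$ determines $Z$ and $b$ a.e., since a continuous
martingale of finite variation is constant. The aim of this section is the
following result. It assumes no regularity of $V_s$ in $s$.

\begin{proposition}
\label{p-ito}Let $t\in(0,T]$, and let $V_s\in L^2(\cF_s)$, $s\in[0,t]$, satisfy
\begin{equation}
\cE^{-g_\mu}_{r,s}[V_s]\leq V_r\leq\cE^{g_\mu}_{r,s}[V_s],\qquad
0\leq r<s\leq t.  \label{e-between}
\end{equation}
Then there is a dominated triple $(Y,Z,b)$ on $[0,t]$ such that $Y_s=V_s$ a.s.\
for each $s\in[0,t]$.
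\end{proposition}

We need two lemmas. The first is the interpolation described in the
Introduction.

\begin{lemma}
\label{l-join}Let $0\leq r<s\leq T$, and let $\eta\in L^2(\cF_r)$ and
$\xi\in L^2(\cF_s)$ satisfy
$\cE^{-g_\mu}_{r,s}[\xi]\leq\eta\leq\cE^{g_\mu}_{r,s}[\xi]$. Then there is a
dominated triple $(Y,Z,b)$ on $[r,s]$ with $Y_r=\eta$ and $Y_s=\xi$.
\end{lemma}

\begin{proof}
Let $(Y^\pm,Z^\pm)$ solve the BSDE with generator $\pm g_\mu$ and terminal value
$\xi$ at time $s$. The process $(Y^+_u-\eta)(Y^-_u-\eta)$, $u\in[r,s]$, is
continuous and adapted. It is nonpositive at $u=r$ and equals
$(\xi-\eta)^2\geq0$ at $u=s$. Hence it has a first zero $\tau\in[r,s]$, which is
a stopping time. Put $A:=\{Y^+_\tau=\eta\}\in\cF_\tau$, so that $Y^-_\tau=\eta$
on $A^c$. The processes $H^+:=1_A1_{(\tau,s]}$ and $H^-:=1_{A^c}1_{(\tau,s]}$ are
predictable. Define
\[
Y_u:=\eta+\int_r^uH^+_vdY^+_v+\int_r^uH^-_vdY^-_v,\qquad u\in[r,s].
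\]
Then $Y=\eta$ on $[r,\tau]$. On $[\tau,s]$ we have $Y=Y^+$ on $A$ and $Y=Y^-$ on
$A^c$. Thus $Y\in S^2_{\cF}(r,s)$, $Y_r=\eta$ and $Y_s=\xi$. Moreover
$dY=-b\,du+Z\,dB$ with
\[
Z=H^+Z^++H^-Z^-,\qquad b=(H^+-H^-)\,g_\mu(Y,Z),
\]
so the triple is dominated.
\end{proof}

The second is the usual energy estimate.

\begin{lemma}
\label{l-bound}Every dominated triple on $[0,t]$ satisfies
$\|b\|^2\leq CE[|Y_t|^2]$, where $C$ depends only on $\mu$ and $T$.
\end{lemma}

\begin{proof}
Let $\beta:=2\mu+2\mu^2+\frac12$. Domination gives
$2|Yb|\leq(\beta-\frac12)|Y|^2+\frac12|Z|^2$. Apply It\^o's formula to
$e^{\beta u}|Y_u|^2$. The stochastic integral has mean zero, because
$Y\in S^2_{\cF}(0,t)$ and $\|Z\|<\infty$. Therefore
\begin{align*}
e^{\beta T}E[|Y_t|^2]
&\geq E\int_0^te^{\beta u}\bigl(\beta|Y_u|^2+|Z_u|^2-2Y_ub_u\bigr)du\\
&\geq\frac12\bigl(\|Y\|^2+\|Z\|^2\bigr)\geq\frac1{4\mu^2}\|b\|^2.\qedhere
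\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-ito}]
Let $\pi$ be a finite partition of $[0,t]$, with mesh $|\pi|$. By
(\ref{e-between}), we can apply Lemma \ref{l-join} on each interval of $\pi$, with
the values of $V$ at its endpoints. Joining the pieces gives a dominated triple
$(Y^\pi,Z^\pi,b^\pi)$ on $[0,t]$ with $Y^\pi_s=V_s$ for all $s\in\pi$. By Lemma
\ref{l-bound},
\begin{equation}
\|b^\pi\|^2\leq M:=CE[|V_t|^2]\qquad\hbox{for every }\pi.  \label{e-M}
\end{equation}

Let $\pi\subset\pi'$, and let $(\hat Y,\hat Z,\hat b)$ be the difference of the
two triples, so that $\|\hat b\|^2\leq4M$. Let $r<r'$ be consecutive points of
$\pi$ and let $s\in[r,r']$. Since $\hat Y_{r'}=0$,
\[
\hat Y_s+\int_s^{r'}\hat Z_udB_u=\int_s^{r'}\hat b_udu.
\]
The two terms on the left are orthogonal in $L^2(\cF_{r'})$. By the
Cauchy--Schwarz inequality,
\begin{equation}
E[|\hat Y_s|^2]+E\int_s^{r'}|\hat Z_u|^2du\leq|\pi|\,E\int_r^{r'}|\hat b_u|^2du.
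\label{e-cell}
\end{equation}
We use this twice. Taking $s=r$ and summing over the intervals of $\pi$, we get
\begin{equation}
\|Z^\pi-Z^{\pi'}\|^2\leq4M|\pi|.  \label{e-Z}
\end{equation}
Taking instead any $s$ and $\pi'=\pi\cup\{s\}$, for which $Y^{\pi'}_s=V_s$, we get
\begin{equation}
E[|Y^\pi_s-V_s|^2]\leq4M|\pi|,\qquad s\in[0,t].  \label{e-Y}
\end{equation}

Now let $(Y^n,Z^n,b^n)$ be the triple of the partition
$\{i2^{-n}t:0\leq i\leq2^n\}$. By (\ref{e-Z}), $Z^n$ converges in
$L^2_{\cF}(0,t;\R^d)$ to some $Z$. By (\ref{e-M}), after passing to a
subsequence, $b^n$ converges weakly in $L^2_{\cF}(0,t)$ to some $b$. Define
\[
Y_s:=V_0-\int_0^sb_udu+\int_0^sZ_udB_u,\qquad s\in[0,t].
\]
Then $(Y,Z,b)$ is an It\^o triple. For fixed $s$, both integrals are bounded
linear maps of their integrands into $L^2(\cF_s)$, so $Y^n_s\rightarrow Y_s$
weakly. Comparing with (\ref{e-Y}), we find $Y_s=V_s$ a.s. Integrating
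(\ref{e-Y}) in $s$ now gives $\|Y^n-Y\|\rightarrow0$.

It follows that $g_\mu(Y^n,Z^n)\rightarrow g_\mu(Y,Z)$ in $L^2_{\cF}(0,t)$. Hence
the nonnegative processes $g_\mu(Y^n,Z^n)\pm b^n$ converge weakly to
$g_\mu(Y,Z)\pm b$. A weak limit of nonnegative processes is nonnegative, so
$|b|\leq g_\mu(Y,Z)$ a.e.
\end{proof}

\section{Proof of Theorem \ref{t-main}\label{s5}}

\noindent\textbf{Step 1: the drifts.} Let $0<t\leq t'\leq T$, $X\in L^2(\cF_t)$
and $X'\in L^2(\cF_{t'})$, and put
\begin{equation}
V_s:=\cE_{s,t}[X]-\cE_{s,t'}[X'],\qquad s\in[0,t].  \label{e-V}
\end{equation}
For $r<s\leq t$, (A3) gives
$V_r=\cE_{r,s}[\cE_{s,t}[X]]-\cE_{r,s}[\cE_{s,t'}[X']]$. So, by (\ref{e-A5}), $V$
satisfies (\ref{e-between}), and Proposition \ref{p-ito} applies to it.

Take first $X'=0$. By (A4$_0$), we obtain a dominated triple
$(Y^{t,X},Z^{t,X},b^{t,X})$ on $[0,t]$ with
\[
Y^{t,X}_s=\cE_{s,t}[X],\qquad s\in[0,t].
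\]
Extend its three components by zero to $(t,T]$, and let
\[
\cG:=\{(Y^{t,X},Z^{t,X},b^{t,X}):\ 0<t\leq T,\ X\in L^2(\cF_t)\}
\subset L^2_{\cF}(0,T;\R^{d+2}).
\]
This set contains $(0,0,0)$, which corresponds to $X=0$. We claim that any two of
its elements satisfy
\begin{equation}
|b-b'|\leq g_\mu(Y-Y',Z-Z')\qquad\hbox{a.e.\ on }[0,T].  \label{e-lip}
\end{equation}
Let them come from $(t,X)$ and $(t',X')$, with $t\leq t'$. On $[0,t]$, their
difference is an It\^o triple whose first component is a continuous version of
(\ref{e-V}). It is therefore the dominated triple given by Proposition
\ref{p-ito}, and (\ref{e-lip}) holds on $[0,t]$. On $(t,T]$, (\ref{e-lip}) reads
$|b'|\leq g_\mu(Y',Z')$. This holds because the second triple is dominated up to
$t'$ and vanishes afterwards.

\medskip

\noindent\textbf{Step 2: the function $g$.} As a subset of a separable metric
space, $\cG$ contains a dense sequence $(Y^k,Z^k,b^k)$, $k\geq0$. We choose
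predictable representatives, with $(Y^0,Z^0,b^0)\equiv(0,0,0)$. The set of
$(\omega,s)$ at which (\ref{e-lip}) fails for some pair in this sequence is
predictable and null. We redefine the whole sequence to be zero on that set. Then,
for every $(\omega,s)$,
\begin{equation}
|b^j_s-b^k_s|\leq g_\mu(Y^j_s-Y^k_s,Z^j_s-Z^k_s),\qquad j,k\geq0.  \label{e-jk}
\end{equation}
We define $g$ by McShane's formula:
\begin{equation}
g(s,y,z):=\inf_{k\geq0}\bigl\{b^k_s+g_\mu(y-Y^k_s,z-Z^k_s)\bigr\}.  \label{e-g}
\end{equation}
Fix $j$. By (\ref{e-jk}) and the triangle inequality for the norm $g_\mu$, every
term of the infimum is at least $b^j_s-g_\mu(y-Y^j_s,z-Z^j_s)$. The term $k=j$
gives an upper bound. Thus $g$ is finite and, for all $(\omega,s,y,z)$,
\begin{equation}
|g(s,y,z)-b^j_s|\leq g_\mu(y-Y^j_s,z-Z^j_s),\qquad j\geq0.  \label{e-gj}
\end{equation}
For $j=0$ this says $|g(s,y,z)|\leq g_\mu(y,z)$; in particular
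$g(s,0,0)\equiv0$. For fixed $(y,z)$, the process $g(\cdot,y,z)$ is bounded, and
it is predictable as a countable infimum of predictable processes. This gives
(\ref{h-g})--(i). Each term in (\ref{e-g}) satisfies (\ref{h-g})--(ii), and so does
their infimum.

\medskip

\noindent\textbf{Step 3: identification.} Let $0<t\leq T$ and $X\in L^2(\cF_t)$,
and write $(Y,Z,b)$ for the corresponding element of $\cG$. By (\ref{e-gj}), for
each $j$,
\[
\|g(\cdot,Y,Z)-b\|\leq\mu\|Y-Y^j\|+\mu\|Z-Z^j\|+\|b-b^j\|.
\]
By density, the right side can be made arbitrarily small. Hence $b=g(\cdot,Y,Z)$
a.e. Since $Y_t=X$ by (A2), the pair $(Y,Z)$ solves (\ref{e-bsde}) on $[0,t]$.
Uniqueness in Theorem \ref{t-PP} gives
\[
\cE_{s,t}[X]=Y_s=\cE^g_{s,t}[X],\qquad s\in[0,t].
\]
For $t=0$ both sides equal $X$, by (A2). This proves the theorem. \qed

\section{Proofs of Proposition \ref{p-unique} and Corollary
\ref{c-shift}\label{s6}}

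\begin{proof}[Proof of Proposition \ref{p-unique}]
For $(x,z)\in\R\times\R^d$, let $U=U^{x,z}\in S^2_{\cF}(0,T)$ solve the forward
equation
\[
U_s=x-\int_0^sg(u,U_u,z)du+zB_s,\qquad s\in[0,T].
\]
Almost surely $\int_0^T|g(u,0,0)|du<\infty$. For each such $\omega$ this is an
ordinary differential equation for $U-zB$, with a coefficient that is integrable
in time and Lipschitz in the unknown. It is well posed in both directions of
time, so $x\mapsto U^{x,z}_s(\omega)$ is a continuous bijection of $\R$ for all
$s$ and $z$. Consequently the points $(U^{x,z}_s(\omega),z)$ with
$(x,z)\in\mathbf{Q}^{1+d}$ are dense in $\R\times\R^d$.

The pair $(U,z)$ solves the BSDE with generator $g$ and terminal value $U_T$. Thus
$U_s=\cE^g_{s,T}[U_T]=\cE^{g'}_{s,T}[U_T]$ for all $s$. Since the first component
of an It\^o triple determines the other two,
\[
g(s,U^{x,z}_s,z)=g'(s,U^{x,z}_s,z)\qquad\hbox{a.e.}
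\]
Outside a single null set this holds for all $(x,z)\in\mathbf{Q}^{1+d}$. There the
continuous functions $g(s,\cdot,\cdot)$ and $g'(s,\cdot,\cdot)$ agree on a dense
set, and so they coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-shift}]
Put $\tilde{\cE}_{s,t}[X]:=\cE_{s,t}[X+N_t]-N_s$. These operators inherit (A2),
(A3) and (A5) from $\cE$. They satisfy (A4$_0$), because $\cE_{s,t}[N_t]=N_s$ by
(A3). Theorem \ref{t-main} gives $\tilde{\cE}=\cE^g$, and it remains to replace
$X$ by $X-N_t$.
\end{proof}

\end{document}
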